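# Zero-wavenumber localization and exact Maxwell states in soft compressible cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a compressible hyperelastic cylinder under constant surface tension and axial loading, for a class of materials containing the compressible Gent and neo-Hookean models. We prove that a homogeneous state is linearly stable against all three-dimensional perturbations if and only if the axial force and its derivative with respect to the axial stretch are both non-negative. Under tension, therefore, the first instability is axisymmetric and has zero wavenumber. We then prove that Maxwell's construction is an exact lower bound for the energy of every axisymmetric deformation, for any surface tension and any length, with no restriction on amplitude or slope. Homogeneous tensile states outside the Maxwell interval are thus global minimizers among such deformations. Inside the interval the bound is attained up to a constant independent of the length, and energy minimization in long cylinders selects the two Maxwell states in the proportions given by the lever rule.

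## 1. Introduction

A soft filament develops necks and bulges when its surface tension is large compared with the product of its shear modulus and radius (Mora et al., 2010). For incompressible cylinders, the onset was analysed within finite elasticity by Taffetani and Ciarletta (2015). Xuan and Biggins (2017) interpreted the instability as a phase separation governed by Maxwell's construction, as in the bar theory of Ericksen (1975). Fu et al. (2021) showed that localized solutions bifurcate sub-critically at stationary points of the force–stretch curve. Lestringant and Audoly (2020) derived a one-dimensional gradient model that also describes the transition zone.

Compressible cylinders were simulated by Dortdivanlioglu and Javili (2022). Emery (2022) conjectured that localization again occurs where the axial force is stationary in the axial stretch, and evaluated this condition for three material models. He also applied the equal area rule to the fully developed state. His bifurcation points agreed with the simulations, but his Maxwell stretches did not.

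Bakiler et al. (2023) and Yu and Fu (2023) subsequently solved the axisymmetric incremental problem for compressible cylinders. The latter inferred from computed bifurcation curves that the critical wavenumber is zero, and obtained the corresponding load analytically. Zhu et al. (2025) extended the asymptotic one-dimensional theory to elastic surfaces. That zero wavenumber comes first is not automatic. Finite wavelengths can be selected when the surface is elastic (Magni and Riccobelli, 2025; see also Šmejkal et al., 2026), and hollow tubes can buckle circumferentially before they localize (Emery and Fu, 2021).

To our knowledge, two questions have remained without proof. The first is whether any other mode can precede localization in a compressible solid cylinder. The second is whether the equal area rule, which compares only homogeneous states, gives the least energy of the elastic body. For zero surface tension, Sivaloganathan and Spector (2011, 2015) gave conditions under which homogeneous extension is a global minimizer. With surface tension, the bulged phase can be in axial elastic compression, and the reduced models assume slow axial variation. We answer the first question for all three-dimensional modes, and the second for all axisymmetric deformations.

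Section 2 describes the materials and the primary deformation. Section 3 establishes the bifurcation condition, and Section 4 treats the fully non-linear problem. Section 5 records what remains open.

## 2. Primary deformation

The cylinder occupies $0\le R\le1$, $|Z|\le L$ in its reference configuration. Its lateral surface carries an energy $\gamma>0$ per unit deformed area. With $F$ the deformation gradient, $I_1=|F|^2$ and $J=\det F>0$, we take

$$W=f(I_1)+h(\ln J). \tag{2.1}$$

The functions $f$ and $h$ are $C^2$ and satisfy:

- $f'>0$ and $f''\ge0$ on $[0,I_m)$, and $f\to\infty$ as $I_1\to I_m\le\infty$;
- $h''\ge0$ on $\mathbb R$, and $h(s)\to\infty$ as $s\to-\infty$.

We set $W=\infty$ for $I_1\ge I_m$. These assumptions imply $W\ge\frac12f(I_1)-C$, and the sets $\{W\le K\}$ are compact.

All three models of Emery (2022) belong to this class, for every Poisson ratio $\nu\in[0,\frac12)$. With unit shear modulus and $\Lambda=2\nu/(1-2\nu)$, they are built from

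$$f=\tfrac12(I_1-3)\quad\text{or}\quad f=-\tfrac12J_m\ln\Big(1-\frac{I_1-3}{J_m}\Big),$$

$$h(s)=-s+\tfrac14\Lambda(e^{2s}-1-2s)\quad\text{or}\quad h(s)=-s+\tfrac12\Lambda s^2 .$$

### 2.1. Energy-based formulation

The primary deformation $r=aR$, $z=\lambda Z$ has energy $\pi w$ per unit reference length, where

$$w(a,\lambda)=f(2a^2+\lambda^2)+h(\ln a^2\lambda)+2\gamma a\lambda. \tag{2.2}$$

This is strictly convex in $(\ln a,\ln\lambda)$, so lateral equilibrium determines $a=a(\lambda)$ uniquely. Put $\phi(\lambda)=w(a(\lambda),\lambda)$, $\mu=2f'$ and $p=-h'$. The resultant axial force is $\pi N$ with $N=\phi'$, and

$$p=\mu a^2+\gamma a\lambda,\qquad N=\frac{\mu(\lambda^2-a^2)}{\lambda}+\gamma a. \tag{2.3}$$

In terms of $\tau=\lambda^2/a^2$ and $\beta=\gamma\lambda/(\mu a)$, these read

$$p=\mu a^2(1+\beta),\qquad N=\frac{\mu a^2}{\lambda}(\tau+\beta-1). \tag{2.4}$$

Since $\phi$ is strictly convex in $\ln\lambda$, there is a unique force-free stretch $\lambda_0$, and $N$ has the sign of $\lambda-\lambda_0$.

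For a given number $N$, let

$$g(N)=\min_{a,\lambda}\,[w(a,\lambda)-N\lambda]. \tag{2.5}$$

We call the minimizers *ground states* at force $N$. The convex envelope of $\phi$ is $\phi^{**}(\lambda)=\sup_N[g(N)+N\lambda]$. Its slope is positive for $\lambda>\lambda_0$, because $\lambda_0$ is the only minimizer of $\phi$.

## 3. Bifurcation conditions for localization

### 3.1. The second variation

In this section the cylinder is infinite, and deformed lengths are scaled so that its cross-section is the unit disc $\Sigma$. Let $\mathbf u=(\mathbf u_\perp,u_3)$ be a smooth incremental displacement, periodic in $z$ with arbitrary period, and let $\Gamma=\nabla\mathbf u$. The symbols $\int$ and $\oint$ denote integrals over one period of the bulk and of the lateral surface.

The second variation of $W$ is

$$\delta^2W=\mu|\Gamma F|^2+p\operatorname{tr}\Gamma^2+f''(\delta I_1)^2+h''(\operatorname{div}\mathbf u)^2,$$

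where $\delta I_1=2a^2\operatorname{div}_\perp\mathbf u_\perp+2\lambda^2\partial_zu_3$. That of the lateral area is

$$\delta^2A=\oint\big[2u_r\partial_zu_3+(\partial_\theta u_r-u_\theta)^2+(\partial_zu_r)^2\big].$$

Integration by parts gives

$$\int\big[(\operatorname{div}\mathbf u)^2-\operatorname{tr}\Gamma^2\big]=2\int\det\nabla_\perp\mathbf u_\perp+2\oint u_r\partial_zu_3, \tag{3.1}$$

$$2\int\det\nabla_\perp\mathbf u_\perp=\oint\big(u_r^2+u_\theta^2-2u_\theta\partial_\theta u_r\big).$$

Using these identities and (2.4), the second variation of the total energy is $\mu a^3/\lambda$ times

$$Q=\int\big[|\nabla_\perp\mathbf u|^2+\tau|\partial_z\mathbf u|^2+\operatorname{tr}\Gamma^2+M\big]+\beta\oint\big[(\partial_\theta u_r)^2+(\partial_zu_r)^2-u_r^2\big]. \tag{3.2}$$

Here $M$ is the non-negative quadratic form

$$M(\eta,\varepsilon)=\beta(2\eta+\varepsilon)^2+\frac{f''(4a^2\eta+2\lambda^2\varepsilon)^2+h''(2\eta+\varepsilon)^2}{\mu a^2},$$

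evaluated at $(\frac12\operatorname{div}_\perp\mathbf u_\perp,\ \partial_zu_3)$.

For homogeneous increments $(a\eta,\lambda\varepsilon)$, the Hessian of $w$ is $\mu a^2q(\eta,\varepsilon)$, with

$$q=(4-2\beta)\eta^2+(1+\tau)\varepsilon^2+M(\eta,\varepsilon)\equiv q_{11}\eta^2+2q_{12}\eta\varepsilon+q_{22}\varepsilon^2 .$$

Both $q_{11}$ and $q_{22}$ are positive, and

$$\frac{dN}{d\lambda}=\frac{\mu a^2}{\lambda^2}\,\frac{\det q}{q_{11}}. \tag{3.3}$$

### 3.2. A lower bound under tension

Suppose that $N\ge0$, that is, $\tau+\beta\ge1$. For a general $\mathbf u$, let $\eta(z)$ be the mean of $u_r$ over $\partial\Sigma$, and $\varepsilon(z)$ the mean of $\partial_zu_3$ over $\Sigma$. The mean of $\operatorname{div}_\perp\mathbf u_\perp$ over $\Sigma$ is then $2\eta$.

Set $\vartheta=\min(1,\beta)$, so that $\tau-1+\vartheta\ge0$. We split $Q=(1-\vartheta)Q_0+\vartheta Q_1+Q_2$, where

$$Q_0=\tfrac12\int|\Gamma+\Gamma^T|^2,\qquad Q_1=\int\big[|\nabla_\perp\mathbf u|^2+\operatorname{tr}\Gamma^2\big]+\oint(\partial_zu_r)^2,$$

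$$Q_2=\int\big[(\tau-1+\vartheta)|\partial_z\mathbf u|^2+M\big]+\oint\big[(\beta-\vartheta)(\partial_zu_r)^2+\beta\big((\partial_\theta u_r)^2-u_r^2\big)\big].$$

Jensen's inequality on $\Sigma$ and Wirtinger's inequality on $\partial\Sigma$ give

$$Q_0\ge\pi\int(4\eta^2+2\varepsilon^2)\,dz,$$

$$Q_2\ge\pi\int\big[(\tau-1+\vartheta)\varepsilon^2+M(\eta,\varepsilon)+2(\beta-\vartheta)\eta'^2-2\beta\eta^2\big]dz.$$

To treat $Q_1$, let $v$ be $u_3$ minus its mean over $\Sigma$. By (3.1) and the inequality $|\nabla_\perp\mathbf u_\perp|^2\ge2\det\nabla_\perp\mathbf u_\perp$,

$$Q_1\ge\pi\int\big[(2\eta+\varepsilon)^2-4\eta\varepsilon\big]dz+\int|\nabla_\perp v|^2+\oint\big[2v\,\partial_zu_r+(\partial_zu_r)^2\big].$$

Expand $v$ in Fourier modes $v_j(r)$ in $\theta$. For $j\ne0$,

$$|v_j(1)|^2\le\int_0^1\big(|v_j'|^2+|v_j|^2/r^2\big)r\,dr.$$

Since $v$ has zero mean, $v_0(1)=\int_0^1r^2v_0'\,dr$, whence $4v_0(1)^2\le\int_0^1v_0'^2\,r\,dr$. Therefore

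$$\int|\nabla_\perp v|^2\ge\oint\big[4v_0^2+(v-v_0)^2\big].$$

Completing the square separately in the axisymmetric and non-axisymmetric parts, we obtain

$$Q_1\ge\pi\int\big(4\eta^2+\varepsilon^2+\tfrac32\eta'^2\big)dz.$$

Adding the three bounds gives

$$Q\ge\pi\int\big[q(\eta,\varepsilon)+\tfrac32\beta\eta'^2\big]dz. \tag{3.4}$$

We also note that **if $\eta\equiv\varepsilon\equiv0$ and $Q=0$, then $\mathbf u$ is rigid**. Indeed, all three $Q_i$ are then non-negative. If $\vartheta<1$, then $Q_0=0$. If $\vartheta=1$, then $Q_2=0$ forces $\partial_z\mathbf u=0$, and hence $Q_0=Q_1=0$.

### 3.3. The bifurcation condition

**Theorem 1.** *The primary deformation satisfies $Q\ge0$ for all periodic three-dimensional perturbations if and only if*

$$N\ge0\qquad\text{and}\qquad dN/d\lambda\ge0. \tag{3.5}$$

*When (3.5) holds, $Q$ vanishes only on rigid displacements. Whenever $N\ge0$, every non-rigid, non-axisymmetric Fourier mode has $Q>0$, and a non-rigid axisymmetric mode of wavenumber $k$ can have $Q\le0$ only if*

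$$k^2\le-\frac{2\det q}{3\beta q_{22}}. \tag{3.6}$$

*Proof.* Under (3.5), $q$ is positive semi-definite by (3.3), so $Q\ge0$ by (3.4). If $Q=0$, then $\eta$ is constant and $(\eta,\varepsilon)$ is a null vector of $q$. Thus $\varepsilon$ is constant, and it vanishes by periodicity. Since $q_{11}>0$, also $\eta=0$, and $\mathbf u$ is rigid.

A non-axisymmetric Fourier mode has $\eta\equiv\varepsilon\equiv0$, so Section 3.2 applies whatever the sign of $dN/d\lambda$. The bound (3.6) follows from (3.4) and $q\ge\eta^2\det q/q_{22}$.

For necessity we use two test fields. The bending field $\mathbf u=(\cos kz,\,0,\,kx_1\sin kz)$ gives, per unit length,

$$Q=\tfrac\pi2(\tau+\beta-1)k^2+O(k^4).$$

This is negative for small $k$ if $N<0$. The field $\mathbf u_\perp=\eta_0\mathbf x_\perp\cos kz$, $u_3=\varepsilon_0k^{-1}\sin kz$ gives $\frac\pi2q(\eta_0,\varepsilon_0)+O(k^2)$. This can be made negative if $dN/d\lambda<0$. ∎

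The theorem settles the three loading scenarios of Emery (2022).

1. *Fixed $\gamma$ and varying $N\ge0$.* Stability is lost exactly where $dN/d\lambda$ changes sign. By (3.6), the unstable band grows out of $k=0$.
2. *Fixed $\lambda\ge1$ and increasing $\gamma$.* The same is true, because $N>0$ when the reference state is stress-free, that is, when $2f'(3)=-h'(0)$. For if $a>\lambda\ge1$, then $p\le-h'(0)<\mu a^2$, contradicting (2.3). Hence $a\le\lambda$, and $N>0$ by (2.3).
3. *Fixed $N\ge0$ and increasing $\gamma$.* The condition is again $\partial N/\partial\lambda=0$. It is equivalent to $d\gamma/d\lambda=0$ wherever $\partial N/\partial\gamma\ne0$.

For the neo-Hookean models, put $\kappa=\beta+h''/(\mu a^2)$. The condition $\det q=0$ becomes

$$\beta=2+\frac{2\kappa(1+\tau)}{1+\tau+\kappa}.$$

As $\kappa\to\infty$ this gives the known incompressible threshold $\gamma\lambda^{3/2}=2\lambda^3+4$.

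## 4. Post-bifurcation behaviour

Consider now deformations $r=r(R,Z)$, $\theta=\Theta$, $z=z(R,Z)$ of the finite cylinder. We call one *admissible* if it is Lipschitz, has $J>0$ almost everywhere, and satisfies

$$r(0,Z)=0,\qquad r>0\ \text{ for }R>0,\qquad z(R,\pm L)=\pm\bar\lambda L .$$

Thus $\bar\lambda$ is the averaged axial stretch, and the ends may slide radially. Overhanging profiles are allowed, and injectivity is not required.

Write $\rho=r(1,Z)$, $\zeta=z(1,Z)$ and $\langle\cdot\rangle=2\int_0^1(\cdot)R\,dR$. The energy is

$$E=\pi\int_{-L}^L\Big[\langle W\rangle+2\gamma\rho\sqrt{\rho'^2+\zeta'^2}\Big]dZ. \tag{4.1}$$

If two ground states with stretches $\lambda_L<\lambda_R$ coexist at a force $N_M$, then

$$N(\lambda_L)=N(\lambda_R)=N_M,\qquad\int_{\lambda_L}^{\lambda_R}N\,d\lambda=N_M(\lambda_R-\lambda_L).$$

This is the equal area rule, and $\phi^{**}$ is the common tangent on $[\lambda_L,\lambda_R]$. We shall show that no admissible deformation has lower energy than this construction predicts.

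**Theorem 2.** *Let $\gamma>0$, $\bar\lambda\ge\lambda_0$ and $\bar\lambda^2<I_m$.*

*(i) For every $L>0$, every admissible deformation satisfies $E\ge2\pi L\,\phi^{**}(\bar\lambda)$.*

*(ii) If $\phi(\bar\lambda)=\phi^{**}(\bar\lambda)$, the primary deformation is a global minimizer. It is the only one if $\bar\lambda>\lambda_0$ and it is the only ground state at its force.*

*(iii) For all large $L$, $\inf E\le2\pi L\,\phi^{**}(\bar\lambda)+C$, with $C$ independent of $L$.*

*(iv) Suppose that there are exactly two ground states at some force, with deformation gradients $F_L$ and $F_R$, and that $\lambda_L<\bar\lambda<\lambda_R$. Take any admissible sequence with $L\to\infty$ and $E/(2\pi L)\to\phi^{**}(\bar\lambda)$. For every small $\delta>0$, the fractions of the reference volume on which $|F-F_L|<\delta$ and $|F-F_R|<\delta$ tend respectively to*

$$\frac{\lambda_R-\bar\lambda}{\lambda_R-\lambda_L}\qquad\text{and}\qquad\frac{\bar\lambda-\lambda_L}{\lambda_R-\lambda_L}. \tag{4.2}$$

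The proof treats thin and thick parts of the body differently. Where the radius is below $N/\gamma$, we cut the deformed body by planes. Where it is larger, we follow material cross-sections, which may be strongly curved.

### 4.1. Pointwise bounds on the strain energy

Fix $N>0$. Divide deformed lengths by $N/\gamma$ and energies by $N^2/\gamma$. This preserves the class (2.1) and makes $\gamma=N=1$.

Set $V=W-g$, and write $V(b,t)$ for its value at $\operatorname{diag}(b,b,t)$. By (2.5),

$$V(b,t)\ge(1-2b)t, \tag{4.3}$$

with equality only at ground states. For a general $F$, define

$$n=|F\mathbf E_R\times F\mathbf E_\Theta|,\qquad t=|F\mathbf E_Z|,\qquad b=\sqrt{J/t},$$

and let $\Phi(a)=(1-1/a)_+^2$.

**Lemma 1.** *For each $a>0$ with $2a^2<I_m$ there is $\omega(a)\ge0$ such that, for all $F$ and all $\sigma\in(0,1]$,*

$$V\ge\omega(a)(n-a^2)-J+\Phi(a)J, \tag{4.4}$$

$$V\ge\omega(a)(n-a^2)+(1-\sigma)t-J/\sigma. \tag{4.5}$$

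*Equality in either requires $F$ to be a rotation of a ground state. If $F$ lies in a compact set containing no such matrix, and $a\le a_1$ with $2a_1^2<I_m$, both inequalities hold with a uniform positive margin.*

*Proof.* We have $I_1\ge2n+t^2$ and $b^2\le n$, with equality in both only when $F$ is a rotation of $\operatorname{diag}(b,b,t)$. Hence $I_1\ge2b^2+t^2$ and $I_1\ge2n+J^2/n^2$. Since $f$ increases strictly, (4.3) gives

$$V\ge(1-2b)t\ge(1-\sigma)t-J/\sigma, \tag{4.6}$$

$$V\ge-J+(1-n^{-1/2})^2J. \tag{4.7}$$

Equality in either requires a rotated ground state. For $a<1$ we take $\omega=0$, and (4.6) proves the lemma.

Now let $a\ge1$. Let $\ell$ minimize $V(a,\ell)+(2a-1)\ell$. By strict convexity in $\ln\ell$, it is unique and depends continuously on $a$. Evaluate $\mu=2f'$ and $p=-h'$ at $\operatorname{diag}(a,a,\ell)$. Stationarity gives $p=\mu\ell^2+(2a-1)\ell$.

Bound $W$ below by its tangent plane in the variables $(I_1,\ln J)$ at this state. Using (4.3), $I_1\ge2n+t^2$ and $\frac12(t^2-\ell^2)\ge\ell^2\ln(t/\ell)$, we find

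$$V\ge\mu(n-a^2)+\mu\ell^2\ln\frac{a^2}{b^2}-(2a-1)\ell\Big(1+\ln\frac{J}{a^2\ell}\Big). \tag{4.8}$$

Since $\ln(a^2/b^2)\ge1-n/a^2$ and $1+\ln x\le x$, it follows that

$$V\ge\mu(1-\ell^2/a^2)(n-a^2)-J+\Phi(a)J. \tag{4.9}$$

Equality here forces $F$ to be a rotation of $\operatorname{diag}(a,a,\ell)$, and that state to be a ground state.

Define $\omega=\mu(1-\ell^2/a^2)_+$. If $\ell\le a$, then (4.9) is (4.4). If $\ell>a$, then (4.4) follows from (4.9) when $n\le a^2$, and from (4.7) when $n\ge a^2$.

We turn to (4.5). If $\omega(n-a^2)\le0$, it follows from (4.6). If $b\ge1$, then $(1-\sigma)t-J/\sigma\le-J$, and it follows from (4.4). In the remaining case $n>a^2$ and $b<1$. As $\omega\le\mu$, it suffices to show that

$$V>\mu(n-a^2)+(1-2b)t. \tag{4.10}$$

If $t\ge\ell$, convexity of $f$ gives

$$f(I_1)\ge f(2a^2+t^2)+\mu(n-a^2)>f(2b^2+t^2)+\mu(n-a^2),$$

and (4.3) yields (4.10).

If $t<\ell$, we use (4.8), whose middle term is positive. Its last term is

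$$(2a-1)\ell\,[\ln(\ell/t)+2\ln(a/b)-1].$$

This expression increases with $\ell$ for $\ell\ge t$, so it is at least $(2a-1)t\,[2\ln(a/b)-1]$. Since $(2a-1)\ln(a/b)\ge a-b$, it is at least $(1-2b)t$. This proves (4.10).

The uniform margin follows by compactness. The inequalities do not depend on $a$ for $a<1$, they are continuous in $a$ for $a\ge1$, and the right side of (4.5) tends to $-\infty$ as $\sigma\to0$. ∎

### 4.2. Curved cross-sections

A deformed material cross-section has area $\pi\langle n\rangle$, where

$$\langle n\rangle=2\int_0^1r\sqrt{r_R^2+z_R^2}\,dR.$$

Suppose that $|c|\le\int_0^1r^2|z_R|\,dR$, and define $d\ge0$ by $6|c|=\rho^3(3d+d^3)$. Then

$$\langle n\rangle\ge\rho^2(1+d^2). \tag{4.11}$$

To see this, replace $z$ by $\int_0^R|z_R|$, which leaves the area unchanged. The new surface and the flat disc of radius $\rho$ enclose a volume of at least $\pi|c|$. Among surfaces spanning a given circle and enclosing a given volume with its disc, the spherical cap has least area. (Attach the complementary cap and apply the isoperimetric inequality.) A cap of height $\rho d$ has volume $\pi\rho^3(3d+d^3)/6$ and area $\pi\rho^2(1+d^2)$, both increasing in $d$. This gives (4.11).

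The next lemma supplies a calibration, in the sense of the classical field theory of the calculus of variations. It weighs the volume gained by curving a section against the cost of sloping the lateral surface.

**Lemma 2.** *There is a $C^1$ function $\Psi(\rho,c)$ on $\rho>0$, $c\in\mathbb R$, with $\Psi(\rho,0)=0$, such that:*

*(a) $0\le\Psi_c\le\Phi(a)<1$ whenever $a^2\ge\rho^2(1+d^2)$, with $d$ as above;*

*(b) $\Psi_\rho=0$ for $\rho\le1$;*

*(c) $\Psi_\rho^2+(1+\rho^2-\rho^2\Psi_c)^2\le4\rho^2$ for $\rho\ge1$.*

*Proof.* With $s=(1-1/\rho)_+$ and $\xi=c/\rho^3$, set

$$\psi(\rho,c)=s^2\Big(1+\frac{3\xi^2}{2\rho}\Big),\qquad\Psi(\rho,c)=\int_0^c\psi\big(\max\{\rho,(3|c'|)^{1/3}\},\,c'\big)\,dc'.$$

This is odd in $c$, so take $c\ge0$. Then

$$\Psi_\rho=\int_0^{\min(c,\rho^3/3)}\psi_\rho(\rho,c')\,dc'.$$

This is continuous and vanishes for $\rho\le1$, which proves (b).

For (a), put $\hat\rho=\max\{\rho,(3c)^{1/3}\}$, and let $\hat s,\hat\xi$ be the corresponding values of $s,\xi$. We claim that

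$$\hat\rho/a\le1-\tfrac34\hat\xi^2. \tag{4.12}$$

If $\xi\le\frac13$, then $d\le\frac23$. Hence $\xi=\frac d2(1+\frac{d^2}3)\le\frac{31}{54}d$, and $d^2\ge3\xi^2$. The claim follows from

$$(1+3\xi^2)(1-\tfrac34\xi^2)^2\ge1+\tfrac32\xi^2-\tfrac92\xi^4\ge1.$$

If $\xi>\frac13$, then $\hat\xi=\frac13$. The identity

$$2(1+d^2)^3-(3d+d^3)^2=(d^2-1)^2(d^2+2)$$

gives $a^3\ge3\sqrt2\,c=\sqrt2\,\hat\rho^3$. Since $2^{-1/6}<\frac{11}{12}$, (4.12) holds again.

For $\hat\rho\le1$ we have $\Psi_c=0$. For $\hat\rho>1$, (4.12) gives

$$\Phi(a)\ge\Big(\hat s+\frac{3\hat\xi^2}{4\hat\rho}\Big)^2\ge\hat s^2\Big(1+\frac{3\hat\xi^2}{2\hat\rho}\Big)=\Psi_c.$$

For (c), first let $\xi\le\frac13$. Then $\Psi=(\rho-1)^2(\rho\xi+\frac12\xi^3)$, and direct calculation gives

$$\Psi_\rho=(\rho-1)\,\xi\,\big(2+\xi^2-\tfrac92s\xi^2\big),$$

$$4\rho^2-(1+\rho^2-\rho^2\Psi_c)^2=(\rho-1)^2\xi^2\big(6-\tfrac94s^2\xi^2\big).$$

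The last factor in the first line lies in $[\frac32,\frac{19}9]$, and the last factor in the second is at least $\frac{23}4$. Since $(\frac{19}9)^2<\frac{23}4$, (c) holds.

As $c$ increases beyond $\rho^3/3$, $\Psi_\rho$ stays constant, while $\Psi_c=\hat s^2(7-\hat s)/6$ increases and stays below $1$. The left side of (c) therefore decreases. ∎

### 4.3. The lower bound

Take an admissible deformation of finite energy. In the scaled variables, we shall prove that

$$\mathcal G\equiv\int_{-L}^L\Big[\langle V\rangle+2\rho\sqrt{\rho'^2+\zeta'^2}-\zeta'\Big]dZ\ge0. \tag{4.13}$$

**Choice of multipliers.** For almost every height $y$, the equation $\zeta(Z)=y$ has finitely many solutions, all with $\zeta'\ne0$. Call such a crossing *forward* if $\zeta'>0$ and *backward* otherwise. The two kinds alternate, so forward crossings outnumber backward ones by at most one.

Let $\sigma(y)$ be the smaller of $1$ and the largest value of $\rho$ at a forward crossing of height $y$. If there is no forward crossing, set $\sigma(y)=1$. After modification on a null set, $\sigma$ is a Borel function bounded away from zero. Let $\chi$ be the indicator function of $\{\sigma=1\}$.

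On each material cross-section take $a=\langle n\rangle^{1/2}$, which satisfies $2a^2\le\langle I_1\rangle<I_m$. Apply (4.4) where $\sigma(z)=1$ and (4.5) elsewhere. The term in $\omega$ has zero average. Since $t\ge z_Z$,

$$\langle V\rangle\ge\big\langle(1-\sigma(z))z_Z\big\rangle-\big\langle J/\sigma(z)\big\rangle+\Phi(a)\big\langle\chi(z)J\big\rangle. \tag{4.14}$$

**Reduction to the lateral surface.** Let $k$ be a bounded Borel function with primitive $K$. The Jacobian of the Lipschitz pair $(r^2,K(z))$ with respect to $(R,Z)$ is $2R\,k(z)J$. Writing it in divergence form and integrating in $R$ gives

$$\langle k(z)J\rangle=k(\zeta)\rho^2\zeta'+c_k',\qquad c_k=-\int_0^1k(z)\,r^2z_R\,dR. \tag{4.15}$$

In particular, $c_k$ is Lipschitz. It vanishes at $Z=\pm L$, because $c_k=\int_0^1(r^2)_R[K(z)-K(\zeta)]\,dR$ and the ends are flat.

Put $c=c_\chi$. By (4.11) and Lemma 2(a), $\Phi(a)\ge\Psi_c(\rho,c)$. As $\langle\chi(z) J\rangle\ge0$, we obtain

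$$\Phi(a)\langle\chi(z) J\rangle\ge\chi(\zeta)\rho^2\Psi_c\zeta'-\Psi_\rho\rho'+\frac{d}{dZ}\Psi(\rho,c).$$

The total derivative integrates to zero. Along every axial fibre, $(1-\sigma(z))z_Z$ has the same integral as $(1-\sigma(\zeta))\zeta'$, since the end values of $z$ are the same. Using also (4.15) with $k=1/\sigma$, we arrive at $\mathcal G\ge\int_{-L}^L\mathcal B\,dZ$, where

$$\mathcal B=2\rho\sqrt{\rho'^2+\zeta'^2}-\Psi_\rho\rho'-m\zeta',\qquad m=\sigma+\frac{\rho^2}{\sigma}-\chi\rho^2\Psi_c. \tag{4.16}$$

Here $\sigma$ and $\chi$ are evaluated at $\zeta(Z)$.

**The sign of the integral.** Lemma 2 gives $|\Psi_\rho|\le2\rho$ and $m\ge\sigma$. There are three cases.

- If $\zeta'\le0$, then $\mathcal B\ge\sigma|\zeta'|$.
- At a forward crossing with $\rho\ge1$, we have $\sigma=\chi=1$. Lemma 2(c) and the Cauchy–Schwarz inequality give $\mathcal B\ge0$.
- At a forward crossing with $\rho<1$, we have $\Psi_\rho=0$ and $\rho\le\sigma$. Hence
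$$\mathcal B\ge-\frac{(\sigma-\rho)^2}{\sigma}\,\zeta'\ge-\sigma\zeta',$$
and $\mathcal B\ge0$ if $\rho=\sigma$.

Now sum $\mathcal B/|\zeta'|$ over the crossings at one height. A forward crossing of largest radius contributes at least $0$. Each other forward crossing contributes at least $-\sigma$, and each backward crossing at least $\sigma$. The sum is therefore non-negative. Since also $\mathcal B\ge0$ where $\zeta'=0$, the area formula gives $\int\mathcal B\,dZ\ge0$. This proves (4.13).

In the original variables, (4.13) says that

$$E\ge2\pi L\,[g(N)+N\bar\lambda]\qquad\text{for every }N>0.$$

The function $g$ is finite and concave, hence continuous, so this also holds for $N=0$. Choosing $N$ to be the slope of $\phi^{**}$ at $\bar\lambda$ proves Theorem 2(i).

### 4.4. Minimizers and the two-phase state

We keep this choice of $N$. The argument above shows that $\mathcal G$ is at least the integral of the margin in Lemma 1.

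*Proof of (ii).* The primary deformation attains the bound in (i). Under the additional hypotheses, any minimizer has $\mathcal G=0$, so $F$ is almost everywhere a rotation of the unique ground state. Then $|F\mathbf E_Z|=\bar\lambda$, while $z_Z$ has mean $\bar\lambda$. Hence $z_Z=\bar\lambda$ and $r_Z=0$. Orthogonality of the columns of $F$ gives $z_R=0$, and finally $r/R=a(\bar\lambda)$.

*Proof of (iii).* We may assume $\phi(\bar\lambda)>\phi^{**}(\bar\lambda)$. Then $\bar\lambda$ lies strictly between the stretches of two ground states at force $N$.

Take $r=a(Z)R$ and $z=z(Z)$, with $(a,z')$ passing linearly from one ground state to the other over an interval of fixed length. If that length is large enough, $I_1$ stays below $I_m$. For large $L$, the interval can be placed so that the end conditions hold. Only this interval contributes to $E-2\pi L[g(N)+N\bar\lambda]$, and its contribution does not depend on $L$.

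*Proof of (iv).* Here $\mathcal G/L\to0$, and the mean of $W$ is bounded. Outside an arbitrarily small volume fraction, Chebyshev's inequality confines $F$ to a compact set. With Jensen's inequality, it also bounds $f(2\langle n\rangle)$ there.

By the uniform margin in Lemma 1, the distance from $F$ to the rotated ground states tends to zero in measure, with volume normalized to one. For axisymmetric deformations, these matrices have the form

$$r/R=a_i,\qquad(r_R,z_R)=a_i(\cos\varphi,-\sin\varphi),\qquad(r_Z,z_Z)=\lambda_i(\sin\varphi,\cos\varphi),$$

with $i\in\{L,R\}$.

To eliminate the rotation, put $\alpha=r/R$. Choose a smooth, compactly supported function $G$ with $G(a_i)=0$ and $G'(a_i)=1$ for both $i$. Since $R\alpha_R=r_R-\alpha$, integration by parts gives

$$\big\langle(1-R)\,G'(\alpha)(\alpha-r_R)\big\rangle=\big\langle(2-3R)\,G(\alpha)\big\rangle.$$

The right side has axial mean tending to zero. The integrand on the left is bounded in mean square, and it differs from $(1-R)a_i(1-\cos\varphi)\ge0$ by a quantity that tends to zero in measure. Thus $\cos\varphi\to1$ in measure, and $F$ approaches $\{F_L,F_R\}$.

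Finally, $z_Z$ is bounded in mean square and has mean $\bar\lambda$. This forces the fractions (4.2). ∎

We note three consequences.

First, the Maxwell force is positive, since $\phi^{**}$ has positive slope beyond $\lambda_0$ and the ground state is unique for $N\le0$. Ground states also have $dN/d\lambda\ge0$. By Theorem 1, each of the two phases is linearly stable against all three-dimensional perturbations, even when the bulged phase is elastically compressed.

Second, the share of the deformed length occupied by the phase with stretch $\lambda_L$ tends to

$$\frac{\lambda_L}{\bar\lambda}\cdot\frac{\lambda_R-\bar\lambda}{\lambda_R-\lambda_L}.$$

This replaces the expression $\lambda_L/\bar\lambda$ used by Emery (2022), which omits the lever factor.

Third, coexisting stretches that violate the equal area rule cannot be the long-cylinder limit of axisymmetric energy minimizers. In this sense the theorem supports Emery's values against those simulated by Dortdivanlioglu and Javili (2022). It does not exclude finite-length or metastable states with other stretches.

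## 5. Concluding remarks

For the materials (2.1), the force–stretch curve of the primary deformation determines both the onset of instability and the minimum axisymmetric energy per unit length of a long cylinder. The localization condition conjectured by Emery (2022) is the exact stability threshold under tension, against every axial and circumferential wavenumber. Maxwell's construction is an exact consequence of finite elasticity for axisymmetric deformations, with no long-wave approximation. The lower bound in Theorem 2(i) also covers incompressible cylinders, by taking $h(s)=\Lambda s^2$ and letting $\Lambda\to\infty$.

The convexity assumptions in (2.1) are used in both theorems, and we make no claim for an arbitrary $W(I_1,I_3)$. Theorem 2 determines the phases and their proportions, but not the number or shape of the transition zones. We have also not proved global minimality against non-axisymmetric deformations of finite amplitude. Lemma 1 holds for such deformations, so the missing step is a counterpart of the geometric estimates of Sections 4.2 and 4.3.
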